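\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\PP}{\mathbb P}
\newcommand{\Su}{\mathbb S}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\T}{\mathcal T}
\newcommand{\rs}{{\upharpoonright}}
\newcommand{\len}{\operatorname{lg}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
\textbf{\Large Analytic and Coanalytic $\kappa$-Mad Families}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\textbf{\small Abstract}
\end{center}

\begin{center}
{\small We show, with no large cardinals, that consistently there are no $\Sigma^1_1(\kappa)$ $\kappa$-mad families for any regular uncountable $\kappa$. This is optimal at successor cardinals: if $\kappa=\mu^+=2^\mu$, then there is always a $\Pi^1_1(\kappa)$ $\kappa$-mad family, and there is a $\kappa$-Borel one unless there is a $\kappa$-Suslin tree.}
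\end{center}

\section*{Introduction}

Mathias proved that an infinite mad family on $\omega$ is never analytic ([Ma]). By later work of T\"ornquist ([To]) there are no infinite mad families at all in Solovay's model, and Horowitz and Shelah obtained a model of $ZF+DC$ without them from the consistency of $ZFC$ alone ([HwSh:1090]). We study how much of this survives when $\omega$ is replaced by a regular uncountable cardinal $\kappa$.

\textbf{Definition 1:} a. Two subsets of $\kappa$ are \emph{almost disjoint} if their intersection has size $<\kappa$. A family $\A\subseteq[\kappa]^\kappa$ is \emph{$\kappa$-almost disjoint} if its members are pairwise almost disjoint. It is \emph{$\kappa$-mad} if it is maximal with this property and $|\A|\geq\kappa$. (The last requirement excludes trivial examples such as $\{\kappa\}$.)

b. By a \emph{tree of pairs} we mean a set $T$, closed under restrictions, of pairs $(\eta,\nu)$ of sequences of the same length $<\kappa$, where $\eta$ has values in $2$ and $\nu$ has ordinal values. Let $\chi_a$ be the characteristic function of $a\subseteq\kappa$. A $\kappa$-sequence $w$ is a \emph{witness} for $a$ in $T$ if $(\chi_a\rs\eps,w\rs\eps)\in T$ for all $\eps<\kappa$. The set of all $a\subseteq\kappa$ that have a witness in $T$ is denoted by $p[T]$.

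c. A subset of $\mathcal P(\kappa)$ is $\Sigma^1_1(\kappa)$ if it is $p[T]$ for some $T\subseteq 2^{<\kappa}\times\kappa^{<\kappa}$, and $\Pi^1_1(\kappa)$ if its complement is $\Sigma^1_1(\kappa)$. The \emph{$\kappa$-Borel} sets are generated from the basic sets $\{a:\eta\subseteq\chi_a\}$, $\eta\in2^{<\kappa}$, by complements and unions of size $\kappa$.

Starting from a Laver-indestructible supercompact cardinal $\kappa$, Horowitz and Shelah forced that there are no $\Sigma^1_1(\kappa)$ $\kappa$-mad families ([HwSh:1145]). From the same assumption they later built a model of $ZF+DC_\kappa$ with no $\kappa$-mad families ([HwSh:1168]). Both proofs rely on $\kappa$-complete ultrafilters on $\kappa$, and both papers ask for the consistency strength of their conclusion. Nonexistence results for $\Sigma_1$ definitions with restricted parameters were derived from large cardinals in [LM] and [Sc], and nonexistence results under determinacy appear in [CJT].

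We show that for $\Sigma^1_1(\kappa)$ families no large cardinal is needed, and that $\kappa$ may be any regular uncountable cardinal. This answers Question 2 of [HwSh:1145].

\textbf{Main result} (Theorem 11 and Corollary 12)\textbf{:} If $\kappa=\kappa^{<\kappa}$ is uncountable, then in some $\kappa$-strategically complete $\kappa^+$-c.c.\ forcing extension there are no $\Sigma^1_1(\kappa)$ $\kappa$-mad families. If $ZFC$ is consistent, then so is $ZFC+GCH+$``there is no regular uncountable $\kappa$ carrying a $\Sigma^1_1(\kappa)$ $\kappa$-mad family''.

In view of the countable case, one would next hope to exclude all definable $\kappa$-mad families in the same generality. We prove that this is impossible, already at the next level of complexity.

\textbf{Optimality} (Theorems 19, 20 and 21)\textbf{:} Suppose that $\kappa=\mu^+=2^\mu$.

a. There is a $\Pi^1_1(\kappa)$ $\kappa$-mad family.

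b. If there is no $\kappa$-Suslin tree, then there is a $\kappa$-Borel $\kappa$-mad family.

c. The existence of a $\kappa$-mad family follows from the hypothesis in $ZF$.

For example, $CH$ implies that there is a coanalytic $\omega_1$-mad family. In particular there is one after the L\'evy collapse of an inaccessible to $\omega_2$, so the analog of T\"ornquist's theorem fails at $\omega_1$. It also follows that, when $|2^{<\kappa}|=\kappa$, the conclusion of [HwSh:1168] does require a large cardinal. We do not determine its exact strength.

In the proof of the main result, a generic Suslin tree takes the place of the ultrafilter. A $\Sigma^1_1(\kappa)$ family that gains no new members is destroyed by a dominating function. A family that does gain new members contains a perfect set, and a generic Suslin subtree of this perfect set yields a set almost disjoint from the whole family. Unlike the forcing of [HwSh:1145], ours therefore does not keep $\kappa$ large. Clause (b) above shows that at successor cardinals the Suslin trees cannot be avoided.

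The forcing that adds the tree is due to Jech ([Je]), and the idea of building the tree together with a branch goes back to Kunen ([Ku]). Claim 5 is the usual perfect set argument (compare [Lu]). Reaching a contradiction by interpreting names in the ground model is also the method of [HwSh:1145]. Our positive results start from Sierpi\'nski's onto mapping principle ([Si], [EHM], [IR]). They borrow two coding ideas: as in [HwSh:1089], a member of the family codes the object it was designed to catch, and as in [To1], it also codes existential witnesses.

\section*{Proof of the main result}

\textbf{Hypothesis 2:} In this section $\kappa=\kappa^{<\kappa}$ is uncountable and $\lambda>\kappa$ is regular.

In a forcing notion, $p\leq q$ means that $q$ is stronger. Consider the game in which two players build an increasing sequence $(p_i:i<\kappa)$ of conditions, starting with the weakest one. Odd moves at odd $i$, and Even moves at even $i$, including limits. The forcing is \emph{$\kappa$-strategically complete} if Even has a strategy that always lets her move. In that case the intersection of fewer than $\kappa$ dense open sets is dense, so no new sequences of length $<\kappa$ of ground model elements are added.

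\textbf{Observation 3:} Let $\PP$ be $\kappa$-strategically complete, $T$ a tree of pairs and $x\in[\kappa]^\kappa$. If $x$ is almost disjoint from every member of $p[T]$, then this remains true in $V^\PP$.

\textbf{Proof:} Suppose $p$ forces that $\dot w$ is a witness for $\dot a$ in $T$ and that $|\dot a\cap x|=\kappa$. Play against Even's strategy, beginning above $p$. In round $2\eps+1$, let Odd decide $\dot a\cap\eps$ and $\dot w\rs\eps$ and force some specific element of $x\setminus\eps$ into $\dot a$. The decided values form a set $a\in V$ and a witness for it, and $|a\cap x|=\kappa$. $\square$

\textbf{Definition 4:} A function $h:2^{<\kappa}\to\kappa$ \emph{splits} a tree of pairs $T$ if:

a. $h(t)\geq\len(t)$ for every $t$.

b. There are pairwise distinct $a_b\in p[T]$ $(b\in2^\kappa)$ such that $h(b\rs\eps)\in a_b$ for all $b$ and all $\eps<\kappa$.

\textbf{Claim 5:} Let $\PP$ be $\kappa$-strategically complete, and suppose some condition forces that $p[T]\cap[\kappa]^\kappa$ has a member outside $V$. Then in $V$ some function splits $T$.

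\textbf{Proof:} Work above that condition, and fix names $\dot a$ and $\dot w$ for such a member and a witness for it. To each $t\in2^{<\kappa}$ we attach a partial play that follows Even's strategy, extends the plays attached to the initial segments of $t$, and ends with a move $p_t$ of Even. If $\len(t)$ is zero or a limit, $p_t$ is dictated by the strategy.

Given $p_t$, choose $p'\geq p_t$ and $h(t)\geq\len(t)$ such that $p'$ decides $\dot a\cap\len(t)$ and $\dot w\rs\len(t)$ and forces $h(t)\in\dot a$. Since $\dot a$ is forced to be new, there are $\zeta<\kappa$ and $p^0,p^1\geq p'$ that decide ``$\zeta\in\dot a$'' in opposite ways. For $l<2$, let Odd play $p^l$ and let $p_{t^\frown l}$ be Even's reply.

For $b\in2^\kappa$, the conditions $p_{b\rs\eps}$ $(\eps<\kappa)$ determine a value $a_b$ for $\dot a$ and a witness for $a_b$ in $T$. These sets satisfy Definition 4(b). $\square$

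We now introduce Jech's forcing, representing each condition by its top level.

\textbf{Definition 6:} A. The forcing $\Su$ is defined as follows:

a. $q\in\Su$ iff for some $\hgt(q)<\kappa$, $q$ is a nonempty subset of $2^{\hgt(q)}$ of size $<\kappa$.

b. $q\leq r$ iff $\hgt(q)\leq\hgt(r)$ and $q=\{t\rs\hgt(q):t\in r\}$.

B. $\dot S$ is the name for the set of initial segments of members of conditions in the generic filter.

C. A \emph{run} is an increasing sequence $(q_i:i<\delta)$ in $\Su$, together with maps $e_i:q_i\to q_{i+1}$ $(i+1<\delta)$ satisfying $t\subseteq e_i(t)$, which obeys the following rule at limits. The \emph{thread} of $t\in q_i$ is obtained by starting from $t$, applying $e_i,e_{i+1},\dots$ in turn and taking unions at limit stages. For limit $j<\delta$, we require $q_j$ to be the set of the values at stage $j$ of the threads of all $t\in\bigcup_{i<j}q_i$.

\textbf{Observation 7:} a. Every run of limit length $\delta<\kappa$ extends to a run of length $\delta+1$.

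b. $\Su$ is $\kappa$-strategically complete and has size $\kappa$.

c. $\dot S$ is forced to have nodes of every length $<\kappa$. Every $q\in\Su$ forces that the nodes of $\dot S$ of length $\leq\hgt(q)$ are the initial segments of members of $q$.

\textbf{Proof:} a. Let $q_\delta$ be given by the rule in Definition 6(C). It has size $<\kappa$ since $\kappa$ is regular. For $i<\delta$, each member of $q_\delta$ restricts to a member of $q_i$, and each member of $q_i$ is extended by its thread. Hence $q_i\leq q_\delta$.

b. Even repeats Odd's moves at successor stages, chooses maps $e_i$ along the way, and uses (a) at limits. The size is $\kappa^{<\kappa}=\kappa$.

c. Any condition can be lengthened by adding zeros. The rest follows from the definition of the order. $\square$

\textbf{Claim 8:} Suppose that $p[T]$ is $\kappa$-almost disjoint and that $h$ splits $T$. Then $\Su$ forces that $h[\dot S]$ has size $\kappa$ and is almost disjoint from every member of $p[T]$.

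\textbf{Proof:} The set $h[\dot S]$ is unbounded by Definition 4(a). Suppose that $q_*$ forces that $\dot w$ is a witness for $\dot a$ in $T$ and that $|\dot a\cap h[\dot S]|=\kappa$.

By a \emph{pair} we mean $(q,t)$ with $q\geq q_*$ and $t\in q$. We say that $(r,u)$ extends $(q,t)$ if $r\geq q$ and $u\supseteq t$. Call a pair $(q,t)$ \emph{dead} if $q$ forces that there is no $v\in\dot S$ with $t\subseteq v$ and $h(v)\in\dot a$. Extensions of dead pairs are dead.

Subclaim: Some pair has no dead extension.

Proof: Suppose not. For each pair $(q,t)$, the set of $r\geq q$ such that $(r,u)$ is a dead extension of $(q,t)$ for some $u\in r$ is then open and dense above $q$. Since $|q|<\kappa$, a single $r$ lies in these sets for all $t\in q$. We can therefore build a run $(q_n:n\leq\omega)$ starting with $q_*$ in which $(q_{n+1},e_n(t))$ is dead for all $n<\omega$ and $t\in q_n$. Every $u\in q_\omega$ extends some $e_n(t)$, so $(q_\omega,u)$ is dead. Hence $q_\omega$ forces that every $v\in\dot S$ with $h(v)\in\dot a$ has length $<\hgt(q_\omega)$. There are fewer than $\kappa$ such nodes, contradicting the choice of $q_*$. This proves the subclaim.

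Fix a pair $(q,t)$ with no dead extension. Let $q_0=\{u^\frown l:u\in q,\ l<2\}$ and $t^l_0=t^\frown l$. We build a run $(q_i:i<\kappa)$ such that, writing $t^l_i\in q_i$ for the value at stage $i$ of the thread of $t^l_0$:

1. $\hgt(q_{i+1})>i$, and $q_{i+1}$ decides $\dot a\cap i$ and $\dot w\rs i$.

2. For each $l<2$ there is $v^l_i$ such that $t^l_i\subseteq v^l_i\subseteq t^l_{i+1}$ and $q_{i+1}\Vdash h(v^l_i)\in\dot a$.

Limit stages are handled by Observation 7(a). At a successor stage, $(q_i,t^0_i)$ is not dead, so there are $r\geq q_i$ and $v^0_i\supseteq t^0_i$ such that $r$ forces $v^0_i\in\dot S$ and $h(v^0_i)\in\dot a$. Take $u\in r$ extending $t^1_i$. As $(r,u)$ is not dead, we find $r'\geq r$ and $v^1_i\supseteq u$ in the same way. Choose $q_{i+1}\geq r'$ satisfying (1), with height at least the lengths of $v^0_i$ and $v^1_i$. By Observation 7(c), each $v^l_i$ is an initial segment of some $t^l_{i+1}\in q_{i+1}$. Since $t^0_i\neq t^1_i$, we may choose $e_i$ with $e_i(t^l_i)=t^l_{i+1}$ for both $l$.

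By (1), the run determines a value $a\in V$ for $\dot a$ together with a witness, so $a\in p[T]$. Let $b_l=\bigcup_{i<\kappa}t^l_i\in2^\kappa$, and note that $b_0\neq b_1$. For all $i$ and $l$ we have $h(v^l_i)\in a\cap a_{b_l}$ and $h(v^l_i)\geq\hgt(q_i)$. Thus $a$ meets both $a_{b_0}$ and $a_{b_1}$ in sets of size $\kappa$. As $p[T]$ is $\kappa$-almost disjoint, $a_{b_0}=a=a_{b_1}$, a contradiction. $\square$

Next we iterate $\Su$ alternately with $\kappa$-Hechler forcing.

\textbf{Definition 9:} A. $\mathbb H$ consists of the pairs $(s,f)$ with $s\in\kappa^{<\kappa}$ (the \emph{stem}) and $f\in\kappa^\kappa$. We let $(s,f)\leq(s',f')$ iff $s\subseteq s'$, $f\leq f'$ pointwise, and $s'(\eps)\geq f(\eps)$ for all $\eps\in\dom(s')\setminus\dom(s)$.

B. We define $\PP_\alpha$ by induction on $\alpha\leq\lambda$. A condition is a function $p$ with $\dom(p)\in[\alpha]^{<\kappa}$ such that, for $\beta\in\dom(p)$:

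a. If $\beta$ is even, then $p(\beta)\in\Su$.

b. If $\beta$ is odd, then $p(\beta)=(s,\dot f)$, where $s\in\kappa^{<\kappa}$ and $\dot f$ is a canonical $\PP_\beta$-name for a function from $\kappa$ to $\kappa$.

We let $p\leq q$ iff $\dom(p)\subseteq\dom(q)$, $p(\beta)\leq_\Su q(\beta)$ for all even $\beta\in\dom(p)$, and $q\rs\beta\Vdash p(\beta)\leq_{\mathbb H}q(\beta)$ for all odd $\beta\in\dom(p)$.

As usual, $\PP_\alpha$ is a complete suborder of $\PP_\lambda$. For a generic $G\subseteq\PP_\lambda$ we write $G_\alpha=G\cap\PP_\alpha$ and $\PP_\lambda/G_\alpha=\{p\in\PP_\lambda:p\rs\alpha\in G_\alpha\}$.

\textbf{Claim 10:} a. Each $\PP_\alpha$ is $\kappa$-strategically complete and $\kappa^+$-c.c.

b. For $\alpha<\lambda$, $\PP_\lambda/G_\alpha$ is $\kappa$-strategically complete in $V[G_\alpha]$.

c. If $\alpha<\lambda$ is even, then $V[G_{\alpha+1}]$ is an $\Su$-generic extension of $V[G_\alpha]$. Moreover, some $d\in\kappa^\kappa\cap V[G]$ eventually dominates every member of $\kappa^\kappa\cap V[G_\alpha]$.

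d. Every subset of $V$ of size $<\lambda$ in $V[G]$ belongs to $V[G_\alpha]$ for some $\alpha<\lambda$.

\textbf{Proof:} a. We argue by induction on $\alpha$. At successor stages Even repeats Odd's move. For each even coordinate $\beta$, from the round in which $\beta$ enters the domain, she chooses maps that turn the $\beta$th coordinates of the play into a run. At a limit stage $\delta$ she plays the following condition $p_\delta$, whose domain is the union of the earlier domains. At an even coordinate she uses Observation 7(a). At an odd coordinate $\beta$ she takes the union of the stems and a name for the pointwise supremum of the functions. This supremum has values below $\kappa$, because $\kappa$ is regular in $V^{\PP_\beta}$ by the induction hypothesis. By induction on $\beta$, $p_\delta\rs\beta$ is an upper bound of $(p_i\rs\beta:i<\delta)$.

Among any $\kappa^+$ conditions, the $\Delta$-system lemma and $\kappa^{<\kappa}=\kappa$ give two that have the same $\Su$-conditions and the same stems on their common domain. Taking pointwise maxima at the common odd coordinates gives an upper bound.

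b. Even plays as in (a) on the coordinates $\geq\alpha$. By (a), a partial play of limit length $\delta<\kappa$ belongs to $V$, together with her auxiliary maps. So this part of $p_\delta$ can be computed in $V$. Below $\alpha$ she plays an upper bound of $(p_i\rs\alpha:i<\delta)$ lying in $G_\alpha$. There is one because, by (a), densely many conditions in $\PP_\alpha$ are, for every $i<\delta$, either above $p_i\rs\alpha$ or incompatible with it.

c. $\PP_{\alpha+1}$ has a dense subset isomorphic to $\PP_\alpha\times\Su$, and by (a) the definition of $\Su$ gives the same forcing in $V$ and $V[G_\alpha]$. Let $d$ be the union of the stems at coordinate $\alpha+1$. A stem can be lengthened after deciding an initial segment of $\dot f$, and $\dot f$ can be replaced by its maximum with any given name. By density, $d$ is as required.

d. Each value of an enumeration of the set is decided by a maximal antichain of size $\leq\kappa$. Since $\lambda>\kappa$ is regular, all these antichains are contained in a single $\PP_\alpha$ with $\alpha<\lambda$. $\square$

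\textbf{Theorem 11:} In $V^{\PP_\lambda}$, no $\kappa$-mad family has the form $p[T]$ with $|T|<\lambda$. In particular, there are no $\Sigma^1_1(\kappa)$ $\kappa$-mad families.

\textbf{Proof:} Suppose that in $V[G]$ the family $\A=p[T]$ is $\kappa$-mad and $|T|<\lambda$. Choose distinct $a_i\in\A$ $(i<\kappa)$. By Claim 10(a), $T\subseteq V$. By Claim 10(d), there is an even $\alpha<\lambda$ such that $T$ and $(a_i:i<\kappa)$ belong to $V[G_\alpha]$.

Case I: $\A\subseteq V[G_\alpha]$. The sets $a_i'=a_i\setminus\bigcup_{j<i}a_j$ are pairwise disjoint and have size $\kappa$. Take $d$ from Claim 10(c) and let
\[x=\{\min(a_i'\setminus d(i)):i<\kappa\}\in[\kappa]^\kappa.\]
The set $a_j$ is disjoint from $a_i'$ for $i>j$, so it is almost disjoint from $x$. For any other $a\in\A$, the function $i\mapsto\sup(a\cap a_i)+1$ belongs to $\kappa^\kappa\cap V[G_\alpha]$. It is eventually dominated by $d$, so $a$ is almost disjoint from $x$ too. This contradicts maximality.

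Case II: $\A\not\subseteq V[G_\alpha]$. By Claim 10(b) we may apply Claim 5 in $V[G_\alpha]$, and obtain there a function $h$ that splits $T$. The set $p[T]^{V[G_\alpha]}$ is contained in $\A$, so it is $\kappa$-almost disjoint. By Claims 8 and 10(c), in $V[G_{\alpha+1}]$ there is $x\in[\kappa]^\kappa$ almost disjoint from every member of $p[T]^{V[G_{\alpha+1}]}$. By Claim 10(b) and Observation 3, $x$ is almost disjoint from every member of $\A$. This again contradicts maximality.

The last assertion follows since $\kappa^{<\kappa}=\kappa<\lambda$ in $V[G]$. $\square$

If $\kappa$ is regular and uncountable but $\kappa^{<\kappa}>\kappa$, we can first add a Cohen subset of $\kappa$. This forces $\kappa^{<\kappa}=\kappa$ and adds no sequences of length $<\kappa$.

\textbf{Corollary 12:} Assume $GCH$. There is a class generic extension preserving cofinalities and $GCH$ in which, for every regular uncountable $\kappa$, there are no $\Sigma^1_1(\kappa)$ $\kappa$-mad families.

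\textbf{Proof:} Let $\mathbb R$ be the Easton support iteration that at each regular uncountable $\kappa$ uses the forcing of Definition 9 for $\kappa$ and $\lambda=\kappa^+$. When $\kappa^{<\kappa}=\kappa$ and $2^\kappa=\kappa^+$, this forcing is $\kappa$-strategically complete, $\kappa^+$-c.c.\ and of size $\kappa^+$. The standard analysis of such iterations (see [Cu, Section 7]) gives the following by induction on regular uncountable $\kappa$:

a. $\mathbb R_\kappa$ has a dense subset of size $\leq\kappa$ and preserves cofinalities and $GCH$. In particular, Hypothesis 2 holds at stage $\kappa$.

b. $\mathbb R_{\kappa+1}$ is $\kappa^+$-c.c.\ and has a dense subset of size $\kappa^+$.

c. The part of the iteration after stage $\kappa$ is $\kappa^+$-strategically complete.

Thus no $\omega$-sequences are added, and every $\kappa$-sequence of ordinals in $V^{\mathbb R}$ lies in $V^{\mathbb R_{\kappa+1}}$. With (b), this gives the preservation of cofinalities and $GCH$. The existence of a $\Sigma^1_1(\kappa)$ $\kappa$-mad family depends only on $\mathcal P(\kappa)$, so the conclusion of Theorem 11 at stage $\kappa$ persists to $V^{\mathbb R}$. $\square$

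\section*{Optimality of the main result}

In this section $\kappa$ is regular and uncountable. We let $\theta=\mu$ if $\kappa=\mu^+$, and $\theta=\kappa$ if $\kappa$ is a limit cardinal. In either case $|i|^+<\kappa$ for all $i<\theta$.

\textbf{Definition 13:} $\kappa$ has the \emph{onto property} if $|\kappa^{<\kappa}|=\kappa$ and there are functions $\psi_i:\kappa\to\kappa$ $(i<\theta)$ such that for every $x\in[\kappa]^\kappa$ there is $i<\theta$ with $\psi_i[x]=\kappa$.

The next observation is known. Clause (a) is due to Sierpi\'nski for $\mu=\aleph_0$ and to Erd\H os, Hajnal and Milner in general. We recall its proof in order to see that choice is not used.

\textbf{Observation 14:} a. ($ZF$) If $\mu$ is an infinite well-ordered cardinal and $|\mathcal P(\mu)|=\mu^+$, then $\kappa=\mu^+$ is regular and has the onto property.

b. ([IR, Section 8]) Suppose that $\kappa$ is weakly inaccessible and $\diamondsuit(S)$ holds for a stationary $S\subseteq\kappa$ that does not reflect at any regular cardinal. Then $\kappa$ has the onto property. In particular, this is so if $\diamondsuit_\kappa$ holds and $\kappa$ is not weakly Mahlo.

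\textbf{Proof of (a):} A well-ordering of $\mathcal P(\mu)$ lets us choose surjections $r_\xi:\mu\to\xi+1$ for all $\xi<\kappa$, so $\kappa$ is regular. Using these maps, every member of $\kappa^{<\kappa}$ is coded by an ordinal below $\kappa$ and a subset of $\mu\times\mu$. Hence $|\kappa^{<\kappa}|=\kappa$.

Let $(f_\zeta:\zeta<\kappa)$ list the functions from $\mu$ to $\kappa$, and put $\psi_i(\xi)=f_{r_\xi(i)}(i)$. Suppose that $x\in[\kappa]^\kappa$ and $\psi_i[x]\neq\kappa$ for all $i<\mu$. The function $i\mapsto\min(\kappa\setminus\psi_i[x])$ is some $f_\zeta$. Take $\xi\in x\setminus\zeta$ and $i$ with $r_\xi(i)=\zeta$. Then $f_\zeta(i)=\psi_i(\xi)\in\psi_i[x]$, a contradiction. $\square$

The onto property allows us to code arbitrary information into a subset of any given $x\in[\kappa]^\kappa$, but the index $i$ that does the coding depends on $x$. The difficulty is to control how this subset meets the sets that use smaller indices. For this we need a stronger sequence of functions.

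\textbf{Definition 15:} Let $\varphi_i:\kappa\to\kappa^{<\kappa}$ $(i<\theta)$ be given, and let $z\in[\kappa]^\kappa$ and $m<\theta$.

a. For $\alpha<\kappa$, $\T_\alpha$ is the set of nonempty $s\in\kappa^{<\kappa}$ with $s(0)=\alpha$.

b. $c\in\kappa^\kappa$ is an \emph{$m$-limit} of $z$ if $\varphi_m[z]$ contains $\kappa$ many initial segments of $c$.

c. $z$ is \emph{$m$-simple} if one of the following holds:

1. For some $\alpha<\kappa$, the members of $\varphi_m[z]$ of length $\geq\alpha$ are pairwise incomparable.

2. There is $c\in\kappa^\kappa$ such that for every $\eps<\kappa$, all but fewer than $\kappa$ of the $\xi\in z$ satisfy $c\rs\eps\subseteq\varphi_m(\xi)$.

In case (1), $z$ has no $m$-limit. In case (2), $c$ is unique and is the only possible $m$-limit of $z$.

\textbf{Claim 16:} If $\kappa$ has the onto property, then there are $\varphi_i:\kappa\to\kappa^{<\kappa}$ $(i<\theta)$ such that for every $x\in[\kappa]^\kappa$ there are $i<\theta$, $\alpha<\kappa$ and $z\subseteq x$ satisfying:

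a. $\varphi_i[z]=\T_\alpha$.

b. For every $m<i$, $z$ has at most one $m$-limit.

c. If there is no $\kappa$-Suslin tree, then $z$ is $m$-simple for every $m<i$.

\textbf{Proof:} For a nonempty $s\in\kappa^{<\kappa}$ let $I(s)=\{\delta:s(0)\leq\delta\leq\len(s)\}$, and let $I(\emptyset)=\emptyset$. A sequence $\bar s=(s_m:m<i)$ of members of $\kappa^{<\kappa}$ is \emph{admissible} if
\[m<m'<i\ \text{ and }\ I(s_m)\cap I(s_{m'})\neq\emptyset\quad\Longrightarrow\quad\len(s_{m'})<\len(s_m).\]
If $\bar s$ is admissible, then each $\delta$ lies in $I(s_m)$ for only finitely many $m$, since otherwise the lengths would give an infinite decreasing sequence of ordinals.

An \emph{$i$-pattern} is a tuple $\pi=(i,\alpha,\bar t,C)$, where $i<\theta$, $\alpha<\kappa$, $\bar t=(t_m:m\in F)$ is a sequence of members of $\kappa^{<\kappa}$ indexed by a finite $F\subseteq i$, and $C\subseteq\kappa^{<\kappa}$ has size $<\kappa$. A sequence $(s_m:m<i)$ \emph{matches} $\pi$ if:

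1. $t_m\subseteq s_m$ for every $m\in F$.

2. For every $m\in i\setminus F$, either $\len(s_m)<\alpha$ or $s_m\rs\alpha\notin C$.

A \emph{list} is a set of fewer than $\kappa$ pairs $(\pi,v)$, where $\pi$ is a pattern and $v\in\kappa^{<\kappa}$. There are $\kappa$ lists, so we may regard the functions $\psi_i$ of Definition 13 as taking lists as values.

For each $\xi<\kappa$ we define $\varphi_i(\xi)$ by induction on $i<\theta$, keeping the sequence $\bar\varphi^i(\xi)=(\varphi_m(\xi):m<i)$ admissible. Suppose that $\psi_i(\xi)$ contains a pair $(\pi,v)$ such that $\pi$ is an $i$-pattern matched by $\bar\varphi^i(\xi)$ and $\bar\varphi^i(\xi)^\frown(v)$ is admissible. Then we choose one such pair and let $\varphi_i(\xi)=v$. Otherwise we let $\varphi_i(\xi)=\emptyset$.

Now fix $x\in[\kappa]^\kappa$, and fix $i$ such that $\psi_i[x]$ contains every list. An $i$-pattern $\pi=(i,\alpha,\bar t,C)$ \emph{omits} $v$ if $v\in\T_\alpha$ and there is no $\xi\in x$ such that $\bar\varphi^i(\xi)$ matches $\pi$ and $\varphi_i(\xi)=v$. We call $\pi$ \emph{rich} if it omits nothing.

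Subclaim: There are $\alpha<\kappa$ and a finite $F\subseteq i$ with the following property. For every $\beta<\kappa$ there is $\bar t^\beta=(t^\beta_m:m\in F)$, with each $t^\beta_m$ of length $\beta$, such that $(i,\alpha,\bar t^\beta,C)$ is rich for every $C\subseteq\kappa^{<\kappa}$ of size $<\kappa$.

Proof: Take a large regular $\chi$ and $N\prec(H(\chi),\in)$ of size $<\kappa$, with $\kappa,x,i,(\varphi_m:m<\theta)\in N$, such that $\delta=N\cap\kappa$ is an ordinal and $\cf(\delta)>|i|$. The union of a suitable elementary chain of length $\aleph_0+|i|^+<\kappa$ will do. Every element of $N$ of size $<\kappa$ is a subset of $N$.

Let $\mathcal L$ be the list of all $(\pi,v)\in N$ such that $\pi$ is an $i$-pattern omitting $v$. Choose $\xi_*\in x$ with $\psi_i(\xi_*)=\mathcal L$, and let $\bar s=(s_m:m<i)=\bar\varphi^i(\xi_*)$. Put
\[F=\{m<i:\len(s_m)\geq\delta\text{ and }s_m\rs\eps\in N\text{ for all }\eps<\delta\}.\]
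If $m\in F$ then $s_m(0)<\delta$, so $\delta\in I(s_m)$. Hence $F$ is finite, and so $F\in N$. Note that if $\eps\leq\eps'<\delta$ and $s_m\rs\eps\notin N$, then $s_m\rs\eps'\notin N$. Since $\cf(\delta)>|i|$, there is therefore $\alpha<\delta$ such that for all $m<i$:

(i) If $\len(s_m)<\delta$, then $\len(s_m)<\alpha$.

(ii) If $\len(s_m)\geq\delta$ and $m\notin F$, then $s_m\rs\alpha\notin N$.

We show that every pattern $\pi=(i,\alpha,\bar t,C)\in N$ matched by $\bar s$ is rich. Otherwise, by elementarity, $\pi$ omits some $v\in N$. Then $(\pi,v)\in\mathcal L$, $v(0)=\alpha$ and $\len(v)<\delta$. If $\len(s_m)<\delta$, then $I(s_m)\cap I(v)=\emptyset$ by (i). If $\len(s_m)\geq\delta$, then $\len(v)<\len(s_m)$. So $\bar s^\frown(v)$ is admissible. By the definition of $\varphi_i(\xi_*)$, there is then $(\pi',v')\in\mathcal L$ such that $\bar s$ matches $\pi'$ and $\varphi_i(\xi_*)=v'$. This is impossible, since $\xi_*\in x$ and $\pi'$ omits $v'$.

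Given $\beta<\delta$, let $\bar t=(s_m\rs\beta:m\in F)\in N$. If $C\in N$ is a subset of $\kappa^{<\kappa}$ of size $<\kappa$, then $C\subseteq N$. By (i) and (ii), $\bar s$ matches $(i,\alpha,\bar t,C)$, so this pattern is rich. Thus the property required of $\alpha$ and $F$ holds in $N$, and by elementarity it is true. This proves the subclaim.

Thinning out once for each of the finitely many $m\in F$, we find $B\in[\kappa]^\kappa$ such that each set $\{t^\beta_m:\beta\in B\}$ $(m\in F)$ either is a chain or contains no chain of size $\kappa$. A subset of $\kappa^{<\kappa}$ of size $\kappa$ with no chain and no antichain of size $\kappa$ is a $\kappa$-Suslin tree under inclusion. So if there is no such tree, we may arrange that each of these sets is a chain or an antichain.

Let $(v_\beta:\beta\in B)$ list $\T_\alpha$ without repetition. Using richness, choose $\xi_\beta\in x$ by induction on $\beta\in B$ such that $\varphi_i(\xi_\beta)=v_\beta$ and $\bar\varphi^i(\xi_\beta)$ matches $(i,\alpha,\bar t^\beta,C_\beta)$, where
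\[C_\beta=\{\varphi_m(\xi_{\beta'})\rs\alpha:m<i,\ \beta'\in B\cap\beta\}.\]
Let $z=\{\xi_\beta:\beta\in B\}$. Clause (a) is clear. We check (b) and (c) for each $m<i$.

Case I: $m\notin F$. By the choice of the sets $C_\beta$, the members of $\varphi_m[z]$ of length $\geq\alpha$ have distinct restrictions to $\alpha$. So Definition 15(c)(1) holds.

Case II: $m\in F$ and the $t^\beta_m$ $(\beta\in B)$ form a chain. Since $t^\beta_m\subseteq\varphi_m(\xi_\beta)$, Definition 15(c)(2) holds with $c=\bigcup_{\beta\in B}t^\beta_m$.

Case III: $m\in F$ and there is no chain of size $\kappa$ among the $t^\beta_m$ $(\beta\in B)$. An $m$-limit of $z$ would extend $\kappa$ many of them, so there is none. If they form an antichain, then so do the sequences $\varphi_m(\xi_\beta)$, and Definition 15(c)(1) holds. $\square$

Until the end of the proof of Theorem 20, we assume the onto property and fix functions $\varphi_i$ as in Claim 16.

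\textbf{Definition 17:} Fix a bijection $g:\kappa\times\kappa\to\kappa\setminus\{0\}$, and let $c\in\kappa^\kappa$.

a. Let $z_c=\{\eps<\kappa:c(g(0,\eps))=1\}$. For $m<\kappa$, define $w_{c,m}\in\kappa^\kappa$ by $w_{c,m}(\eps)=c(g(1+m,\eps))$. Note that $c(0)$, $z_c$ and the functions $w_{c,m}$ can be prescribed independently.

b. $c$ is an \emph{$i$-code} if $\varphi_i[z_c]=\T_{c(0)}$. In this case let
\[y_i(c)=\bigl\{\min\{\xi\in z_c:\varphi_i(\xi)=c\rs\eps\}:0<\eps<\kappa\bigr\}.\]

c. $\B_i=\{y_i(c):c\text{ is an }i\text{-code}\}$.

We shall use some standard consequences of $\kappa^{<\kappa}=\kappa$ (see [FHK]). The $\kappa$-Borel sets are closed under quantification over fixed sets of size $\kappa$ and under preimages by $\kappa$-Borel maps. The class $\Sigma^1_1(\kappa)$ contains the projections of $\kappa$-Borel sets and is closed under unions and intersections of size $\kappa$.

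\textbf{Observation 18:} a. If $c$ is an $i$-code, then $y_i(c)\in[z_c]^\kappa$ and $c=\bigcup\varphi_i[y_i(c)]$.

b. $\B_i$ is $\kappa$-almost disjoint.

c. If $c$ is an $m$-code and $|y_m(c)\cap z|=\kappa$, then $c$ is an $m$-limit of $z$.

d. $\B_i$ is $\kappa$-Borel, and the maps $c\mapsto y_i(c)$ and $y_i(c)\mapsto c$ are $\kappa$-Borel.

\textbf{Proof:} The function $\varphi_i$ maps $y_i(c)$ bijectively onto the set of nonempty proper initial segments of $c$. This gives (a) and (c). It also gives (b), because distinct codes share fewer than $\kappa$ initial segments. For (d), $y\in\B_i$ iff $\varphi_i[y]$ is a chain whose union $c$ has length $\kappa$, $c$ is an $i$-code, and $y=y_i(c)$. This condition and the two maps are defined using only quantifiers over $\kappa$ and $\kappa^{<\kappa}$. $\square$

\textbf{Theorem 19:} If $\kappa$ has the onto property, in particular if $\kappa=\mu^+=2^\mu$, then there is a $\Pi^1_1(\kappa)$ $\kappa$-mad family.

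\textbf{Proof:} By induction on $i<\theta$ we define a $\Pi^1_1(\kappa)$ set $\A_i\subseteq\B_i$ and choose a tree of pairs $U_i\subseteq2^{<\kappa}\times\kappa^{<\kappa}$ with $p[U_i]=\mathcal P(\kappa)\setminus\A_i$. For an $i$-code $c$, we put $y_i(c)$ into $\A_i$ iff:

$(*)$ For every $m<i$ and every $y'\in\B_m$ with $|y'\cap z_c|=\kappa$, the function $w_{c,m}$ is a witness for $y'$ in $U_m$.

The only quantifier here that does not range over a set of size $\leq\kappa$ is the universal quantifier on $y'$. By Observation 18(d), $\A_i$ is $\Pi^1_1(\kappa)$, so the induction can continue. The union $\A=\bigcup_{i<\theta}\A_i$ is also $\Pi^1_1(\kappa)$.

We check that $\A$ is $\kappa$-almost disjoint. Within one $\A_i$ this is Observation 18(b). Suppose that $m<i$, $y'\in\A_m$, $y_i(c)\in\A_i$ and $|y'\cap y_i(c)|=\kappa$. Then $|y'\cap z_c|=\kappa$, so $y'\in p[U_m]$ by $(*)$. This contradicts $y'\in\A_m$.

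Suppose that some $x\in[\kappa]^\kappa$ is almost disjoint from every member of $\A$. Take $i$, $\alpha$ and $z\subseteq x$ from Claim 16. By Claim 16(b) and Observation 18(c), for each $m<i$ there is at most one $y'\in\B_m$ with $|y'\cap z|=\kappa$. If it exists, it is not in $\A_m$, and we let $w_m$ be a witness for it in $U_m$. Otherwise let $w_m\in\kappa^\kappa$ be arbitrary. Choose $c$ with $c(0)=\alpha$, $z_c=z$ and $w_{c,m}=w_m$ for all $m<i$. Then $c$ is an $i$-code satisfying $(*)$. So $y_i(c)$ is a member of $\A$ contained in $x$, a contradiction.

Thus $\A$ is maximal, and some $\A_i$ is nonempty. Since $(*)$ does not mention $w_{c,i}$, this $\A_i$ has $2^\kappa$ members. $\square$

\textbf{Theorem 20:} If $\kappa$ has the onto property and there is no $\kappa$-Suslin tree, then there is a $\kappa$-Borel $\kappa$-mad family.

\textbf{Proof:} By induction on $i<\theta$, let $\A_i'$ consist of the sets $y_i(c)\in\B_i$ such that, for every $m<i$, the set $z_c$ is $m$-simple and almost disjoint from every member of $\A_m'$. Let $\A'=\bigcup_{i<\theta}\A_i'$. This family is $\kappa$-almost disjoint by Observation 18(a),(b).

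Suppose that $x\in[\kappa]^\kappa$ is almost disjoint from every member of $\A'$. Take $i$, $\alpha$ and $z$ from Claim 16. By clause (c) there, every $c$ with $c(0)=\alpha$ and $z_c=z$ gives a member $y_i(c)$ of $\A_i'$ contained in $x$, a contradiction. So $\A'$ is maximal, and as before it has $2^\kappa$ members.

It remains to show, by induction on $i$, that $\A_i'$ is $\kappa$-Borel. Definition 15(c)(2) is equivalent to the following: for every $\eps<\kappa$, some $s\in\kappa^\eps$ is an initial segment of $\varphi_m(\xi)$ for all but fewer than $\kappa$ of the $\xi\in z$. So being $m$-simple is a $\kappa$-Borel condition, and when (2) holds, the sequence $c_m(z)$ that it provides is a $\kappa$-Borel function of $z$. By Observation 18(c), an $m$-simple $z$ meets a member of $\A_m'$ in a set of size $\kappa$ iff (2) holds, $c_m(z)$ is an $m$-code, $y_m(c_m(z))\in\A_m'$ and $|y_m(c_m(z))\cap z|=\kappa$. By the induction hypothesis, this is a $\kappa$-Borel condition on $z$. $\square$

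Here are two instances of Theorem 20. First, $CH$ together with Suslin's hypothesis implies that there is an $\omega_1$-Borel $\omega_1$-mad family. By a theorem of Jensen, this conjunction is consistent relative to $ZFC$ ([DJ]). Second, let $\mu$ be the supremum of an increasing $\omega$-sequence of strongly compact cardinals. Then $2^\mu=\mu^+$ ([So]) and there are no $\mu^+$-Aronszajn trees ([MaSh]), so there is a $\mu^+$-Borel $\mu^+$-mad family.

If we do not ask for low complexity, a much shorter argument works, and it needs no choice.

\textbf{Theorem 21:} ($ZF$) If $\kappa$ has the onto property, in particular if $\kappa=\mu^+=|\mathcal P(\mu)|$, then every $\kappa$-almost disjoint family is contained in a maximal one. Hence there is a $\kappa$-mad family.

\textbf{Proof:} Regard the functions $\psi_i$ as taking values in $2^{<\kappa}$. Whenever $x\in[\kappa]^\kappa$ and $\psi_i[x]=2^{<\kappa}$, let
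\[u_i(x)=\bigl\{\min\{\xi\in x:\psi_i(\xi)=\chi_x\rs\eps\}:\eps<\kappa\bigr\}\in[x]^\kappa.\]
As in Observation 18(b), for each fixed $i$ these sets form a $\kappa$-almost disjoint family.

Let $\mathcal C$ be $\kappa$-almost disjoint. By induction on $i<\theta$, let $\mathcal C_i$ consist of those sets $u_i(x)$ that are almost disjoint from every member of $\mathcal C\cup\bigcup_{m<i}\mathcal C_m$. Then $\mathcal C\cup\bigcup_{i<\theta}\mathcal C_i$ is $\kappa$-almost disjoint. For every $x\in[\kappa]^\kappa$ some $u_i(x)$ is defined, and it either belongs to $\mathcal C_i$ or meets an earlier member in a set of size $\kappa$. So the union is maximal. For the last assertion, let $\mathcal C$ be a partition of $\kappa$ into $\kappa$ sets of size $\kappa$. $\square$

\textbf{Corollary 22:} a. If $\kappa=\kappa^{<\kappa}$ is uncountable and there is no $\Pi^1_1(\kappa)$ $\kappa$-mad family, then $\kappa$ is inaccessible in $L$. If $\diamondsuit_\kappa$ also holds, then $\kappa$ is Mahlo in $L$.

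b. ($ZF$) If $\kappa$ is regular and uncountable, $|2^{<\kappa}|=\kappa$ and there is no $\kappa$-mad family, then $\kappa$ is inaccessible in $L$.

\textbf{Proof:} By Theorems 19 and 21, $\kappa$ does not have the onto property. By Observation 14(a) it is a regular limit cardinal, hence inaccessible in $L$. Under the additional assumption in (a), Observation 14(b) shows that $\kappa$ is weakly Mahlo, hence Mahlo in $L$. $\square$

\section*{Open problems}

The forcing extension of [HwSh:1168] has no $\Pi^1_1(\kappa)$ $\kappa$-mad families, so in Theorem 19 the onto property cannot be weakened to $\kappa^{<\kappa}=\kappa$. A wide gap remains between the supercompact cardinal used there and the lower bounds of Corollary 22.

\textbf{Question 1:} How strong is the assertion that some uncountable $\kappa=\kappa^{<\kappa}$ carries no $\Pi^1_1(\kappa)$ $\kappa$-mad family? Is it equiconsistent with the corresponding assertion for all families in $L(\mathcal P(\kappa))$?

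Under $AD^+$ there are no $\omega_1$-mad families ([CJT]), so Theorem 21 needs some hypothesis beyond $ZF$. We do not know whether it has to be cardinal arithmetic.

\textbf{Question 2:} a. Does $ZF+DC_{\omega_1}$ prove that there is an $\omega_1$-mad family?

b. Does $ZFC$ prove that $L(\mathcal P(\omega_1))$ contains an $\omega_1$-mad family?

Finally, the only known way to exclude $\Sigma^1_1(\kappa)$ $\kappa$-mad families without adding Suslin trees uses supercompactness.

\textbf{Question 3:} Starting from a weakly compact cardinal $\kappa$, can one force that there are no $\Sigma^1_1(\kappa)$ $\kappa$-mad families while keeping $\kappa$ weakly compact?

\section*{References}

[CJT] William Chan, Stephen Jackson and Nam Trang, Almost disjoint families under determinacy, Adv. Math. \textbf{437} (2024)

[Cu] James Cummings, Iterated forcing and elementary embeddings, in: Handbook of Set Theory, Springer (2010), 775--883

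[DJ] Keith Devlin and H\aa vard Johnsbr\aa ten, The Souslin problem, Lecture Notes in Math. \textbf{405}, Springer (1974)

[EHM] Paul Erd\H os, Andr\'as Hajnal and Eric Milner, On the complete subgraphs of graphs defined by systems of sets, Acta Math. Acad. Sci. Hungar. \textbf{17} (1966), 159--229

[FHK] Sy-David Friedman, Tapani Hyttinen and Vadim Kulikov, Generalized descriptive set theory and classification theory, Mem. Amer. Math. Soc. \textbf{230} (2014), no. 1081

[HwSh:1089] Haim Horowitz and Saharon Shelah, A Borel maximal eventually different family, arXiv:1605.07123

[HwSh:1090] Haim Horowitz and Saharon Shelah, Can you take Toernquist's inaccessible away?, arXiv:1605.02419

[HwSh:1145] Haim Horowitz and Saharon Shelah, $\kappa$-Madness and definability, Math. Log. Quart. \textbf{68} (2022), no. 3, 346--351, arXiv:1805.07048

[HwSh:1168] Haim Horowitz and Saharon Shelah, On the non-existence of $\kappa$-mad families, arXiv:1906.09538

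[IR] Tanmay Inamdar and Assaf Rinot, Was Ulam right? I: Basic theory and subnormal ideals, arXiv:2107.05136

[Je] Thomas Jech, Non-provability of Souslin's hypothesis, Comment. Math. Univ. Carolinae \textbf{8} (1967), 291--305

[Ku] Kenneth Kunen, Saturated ideals, J. Symbolic Logic \textbf{43} (1978), 65--76

[LM] Philipp L\"ucke and Sandra M\"uller, $\Sigma_1$-definability at higher cardinals: Thin sets, almost disjoint families and long well-orders, Forum Math. Sigma \textbf{11} (2023), e103

[Lu] Philipp L\"ucke, $\Sigma^1_1$-definability at uncountable regular cardinals, J. Symbolic Logic \textbf{77} (2012), no. 3, 1011--1046

[Ma] A. R. D. Mathias, Happy families, Ann. Math. Logic \textbf{12} (1977), no. 1, 59--111

[MaSh] Menachem Magidor and Saharon Shelah, The tree property at successors of singular cardinals, Arch. Math. Logic \textbf{35} (1996), 385--404

[Sc] Farmer Schlutzenberg, Low level definability above large cardinals, arXiv:2401.01979

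[Si] Wac\l aw Sierpi\'nski, Hypoth\`ese du continu, Monografie Matematyczne \textbf{4} (1934)

[So] Robert Solovay, Strongly compact cardinals and the GCH, in: Proceedings of the Tarski Symposium, Amer. Math. Soc. (1974), 365--372

[To] Asger T\"ornquist, Definability and almost disjoint families, Adv. Math. \textbf{330} (2018), 61--73

[To1] Asger T\"ornquist, $\Sigma^1_2$ and $\Pi^1_1$ mad families, J. Symbolic Logic \textbf{78} (2013), 1181--1182

\end{document}
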